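\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Val}{\mathsf{Val}}
\newcommand{\lo}{\underline{\mathsf{Val}}}
\newcommand{\up}{\overline{\mathsf{Val}}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\vare}{\varepsilon}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Exact Robustness Bounds for\\ Concurrent Parity and $\omega$-Regular Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how far the value of a finite concurrent stochastic game can move when
each transition probability changes by a factor of at most $1+d$. For parity
objectives and state space $S$, Chatterjee proved the bound $(1+d)^{2|S|}-1$.
We prove the bound
\[
\frac{(1+d)^k-1}{(1+d)^k+1}\le\frac{kd}{2},
\]
where $k$ is the number of distinct values strictly between $0$ and $1$ in the
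unperturbed game. The number of states does not enter. The bound holds for every
prefix-independent $\omega$-regular objective, whatever the size of its
automaton, and it extends to all $\omega$-regular objectives. It is the exact
worst case for every $k$ and $d$, and $k=|S|-2$ gives the exact worst case for
every number of states. We also show that in concurrent games a single strategy
secures the bound, up to any positive error, against all such perturbations,
even those that vary adversarially during the play.
\end{abstract}

\section{Introduction}

In a concurrent stochastic game~\cite{Sha53}, two players repeatedly select
moves at the same time, and each pair of moves triggers a random transition on
a finite set $S$ of states. Player~1 wants the resulting sequence of states to
lie in a set $\Phi$, and player~2 wants the opposite. In verification $\Phi$ is
usually $\omega$-regular, and parity objectives are the canonical case.
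Turn-based stochastic games, Markov decision processes (MDPs) and Markov chains
are all instances of the model.

The \emph{value} of a state is the supremum of the winning probabilities that
player~1 can secure from it. These games are determined~\cite{Mar98,dAM04}.
Turn-based parity games have pure memoryless optimal
strategies~\cite{CJH04,Zie04}, whereas in concurrent parity games even
$\vare$-optimal play may need infinite memory~\cite{dAH00}.

Transition probabilities are often estimated or rounded, so one needs to know
how the value reacts to errors in them. Suppose that two games are
\emph{structurally equivalent}, that is, their transitions have the same
supports, and that corresponding probabilities differ by a factor of at most
$1+d$. For discounted and limit-average objectives, Solan~\cite{Sol03} bounded
the change in value by roughly $4|S|d$ for small $d$. For parity objectives,
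Chatterjee~\cite{Cha12} bounded it by
\begin{equation}\label{eq:old}
(1+d)^{2|S|}-1 .
\end{equation}
He also gave a chain where the change is of order $|S|d$, and showed that pure
memoryless optimal strategies of turn-based games are robust. To our knowledge
these are still the best general bounds, and they are the ones used in recent
work~\cite{BCMP23,AC26}. They leave three questions: (1)~what is the exact worst
case; (2)~is it really the size of the game, and of the automaton for $\Phi$,
that governs the error; and (3)~do concurrent games have robust strategies?

\smallskip\noindent{\em Our contributions.} We answer the three questions. Let
$\Phi$ be $\omega$-regular and prefix-independent, for instance a parity, Rabin,
Streett or Muller objective. Let $k$ be the number of distinct values in $(0,1)$
in the unperturbed game, and let $\eta$ be its least positive transition
probability.
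\begin{enumerate}
\item \emph{Bounds on values (Theorem~\ref{thm:main}).}
\begin{enumerate}
\item \emph{A bound free of the number of states.} The odds $v/(1-v)$ of a value
$v$ change by a factor of at most $(1+d)^{2k}$. Hence the value changes by at
most
\begin{equation}\label{eq:new}
\frac{(1+d)^k-1}{(1+d)^k+1}\le\frac{kd}{2}.
\end{equation}
A game with few distinct values is therefore robust however large it is. The
automaton for $\Phi$ plays no role, whereas~\eqref{eq:old}, applied to the
product game, has the automaton size in the exponent. Prefix independence can be
dropped if $k$ also counts the values of the residuals of $\Phi$.
\item \emph{Exactness.} For every $k$ and $d$, the left side of~\eqref{eq:new}
is the supremum of the possible changes. For $|S|\ge2$ we have $k\le|S|-2$, and
$k=|S|-2$ gives the supremum over games with $|S|$ states. Even this worst case
is less than a quarter of~\eqref{eq:old} for $d>0$. A finer form of the bound is
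attained for every prescribed list of values.
\end{enumerate}
\item \emph{Robust strategies (Theorem~\ref{thm:strat}).} In every concurrent
game, a single strategy is $\vare$-optimal in all structurally equivalent games
within absolute distance $\beta$, provided $\beta<\eta\vare/\max\{k,1\}$. Every
memoryless optimal strategy has this property. The corresponding result
of~\cite{Cha12} covers turn-based games, with a radius of at most
$\eta\vare/(8|S|)$. Our guarantee on the winning probability also holds against
history-dependent perturbations.
\end{enumerate}

The proof of~\eqref{eq:old} approximates parity objectives by discounted
ones~\cite{dAHM03} and then, following~\cite{Sol03}, applies the
Freidlin--Wentzell formula~\cite{FW84}. For Markov chains that formula readily
gives an odds bound with the number of transient states in place of $k$; compare
O'Cinneide's bound for stationary distributions~\cite{OC93}. The degree of the
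formula counts states, so we argue differently. We rescale payoffs by a convex
function with one corner at each value. A corner compensates for the
perturbation at all states of that value at once. This is easy to verify for
one round. The difficulty lies in infinite plays, and we handle them by a
simultaneous induction for the two players.

Several ingredients are borrowed. Grouping states by value is standard for
stochastic parity games~\cite{CJH04,CdAH06}. The rescaling is modelled on the
scale function of a birth--death chain. Cycling through subgames comes from
McNaughton and Zielonka~\cite{McN93,Zie98}. Inspecting the states where two
functions differ most is the usual maximum principle, as in~\cite{Con92}.
Giving the choice of probabilities to the opponent is the basic device of robust
control; see~\cite{HP26} for concurrent games.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:muller} proves a
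comparison theorem for real-valued Muller objectives. Section~\ref{sec:main}
derives the results on values and strategies and ends with the matching
examples. Two routine arguments are in the appendix.

\section{Definitions}\label{sec:def}

\noindent{\bf Game structures.} Write $\distr(X)$ for the probability
distributions on a finite set $X$. A \emph{game structure}
$G=\langle S,A,\Gamma_1,\Gamma_2,\delta\rangle$ has finite sets $S$ of states
and $A$ of moves, and nonempty sets $\Gamma_1(s),\Gamma_2(s)\subseteq A$ of
moves for the players at each state $s$. If they choose $a\in\Gamma_1(s)$ and
$b\in\Gamma_2(s)$, the next state has distribution $\delta(s,a,b)\in\distr(S)$.
A state $s$ is \emph{absorbing} if $\delta(s,a,b)(s)=1$ for all $a,b$, and
\emph{active} otherwise. The structure is \emph{turn-based} if at no state both
players have several moves, an \emph{MDP} if one player never has several, and a
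\emph{Markov chain} if neither does.

\smallskip\noindent{\bf Plays and strategies.} A \emph{play} is a sequence
$\omega\in S^\omega$, and $\Inf(\omega)$ is the set of states occurring
infinitely often in it. A \emph{strategy} $\pi_i$ of player~$i$ maps each history
in $S^+$ with last state $s$ to an element of $\distr(\Gamma_i(s))$. It is
\emph{memoryless} if it depends only on $s$. The players draw their moves
independently. We write $\Exp_s^{\pi_1,\pi_2}$ for the resulting expectation
over plays from $s$.

\smallskip\noindent{\bf Objectives.} An \emph{objective} is a bounded Borel
function on $S^\omega$, and we identify sets with their indicators. A
\emph{Muller function} $f$ assigns a real number to each nonempty subset of $S$
and stands for the objective $\omega\mapsto f(\Inf(\omega))$. The \emph{parity}
objective with priorities $p:S\to\mathbb N$ is the Muller function with $f(X)=1$
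if $\min p(X)$ is even and $f(X)=0$ otherwise.

A set $\Phi\subseteq S^\omega$ is \emph{$\omega$-regular} if it is the language
of a finite deterministic parity automaton. It then has finitely many
\emph{residuals} $u^{-1}\Phi=\{\omega\mid u\omega\in\Phi\}$, where $u\in S^*$.
It is \emph{prefix-independent} if every residual equals $\Phi$.

\smallskip\noindent{\bf Values.} The lower and upper values are
\[
\lo(G,\Phi)(s)=\sup_{\pi_1}\inf_{\pi_2}\Exp_s^{\pi_1,\pi_2}(\Phi),\qquad
\up(G,\Phi)(s)=\inf_{\pi_2}\sup_{\pi_1}\Exp_s^{\pi_1,\pi_2}(\Phi).
\]
For $\omega$-regular $\Phi$ they agree~\cite{Mar98,dAM04}, and we write
$\Val(G,\Phi)$. A strategy $\pi_1$ is \emph{$\vare$-optimal} if
$\Exp_s^{\pi_1,\pi_2}(\Phi)\ge\Val(G,\Phi)(s)-\vare$ for all $s$ and $\pi_2$, and
\emph{optimal} if this holds with $\vare=0$. The following known result is
needed only for Corollary~\ref{cor:size}.

\begin{theorem}[\cite{Cha07}]\label{thm:tail}
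Let $\Phi$ be $\omega$-regular and prefix-independent. If some state has
positive value, then some state has value $1$. Symmetrically, if some state has
value below $1$, then some state has value $0$.
\end{theorem}

\noindent{\bf Levels.} Let $\Phi$ be $\omega$-regular. A number $c\in(0,1)$ is a
\emph{level} of $(G,\Phi)$, \emph{occurring at} $s$, if
$c=\Val(G,u^{-1}\Phi)(s)$ for some $u\in S^*$. For prefix-independent $\Phi$,
the levels are just the values other than $0$ and $1$.

\smallskip\noindent{\bf Distances and distortion.} Let $G_1,G_2$ differ only in
their transition functions $\delta_1,\delta_2$. They are \emph{structurally
equivalent}, written $G_1\equiv G_2$, if $\delta_1(s,a,b)$ and $\delta_2(s,a,b)$
always have the same support. In that case let $R(s)$ be the set of ratios
$\delta_2(s,a,b)(t)/\delta_1(s,a,b)(t)$, over all moves $a,b$ at $s$ and all $t$
in the support. As in~\cite{Cha12}, the \emph{ratio distance} and the
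\emph{absolute distance} are
\[
d_R=\max_{s}\max_{\rho\in R(s)}\max\{\rho,1/\rho\}-1,\qquad
d_A=\max_{s,a,b,t}|\delta_1(s,a,b)(t)-\delta_2(s,a,b)(t)| .
\]
The \emph{distortion} at $s$ is $\kappa(s)=\max R(s)/\min R(s)$. It is symmetric
in $G_1$ and $G_2$. The two structures have the same absorbing states, and these
have distortion $1$. Let $\eta$ be the least positive transition probability of
$G_1$. Every ratio lies in $[(1+d_R)^{-1},1+d_R]$ and in
$[1-d_A/\eta,1+d_A/\eta]$. Hence
\begin{equation}\label{eq:kappa}
\kappa(s)\le(1+d_R)^2,\qquad\text{and}\qquad
\kappa(s)\le\frac{\eta+d_A}{\eta-d_A}\quad\text{if }d_A<\eta .
\end{equation}

\noindent{\bf Notation for freezing states.} For $F\subseteq S$, let $G[F]$ be
$G$ with the states of $F$ made absorbing. For a Muller function $f$ and
$z:S\to\reals$, let $f[F,z]$ be the Muller function that maps $\{t\}$ to $z(t)$
for $t\in F$ and agrees with $f$ on all other sets. Playing $G[F]$ for $f[F,z]$
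amounts to playing $G$ for the following payoff: $z(t)$ if the first state of
$F$ visited is $t$, and $f(\Inf(\omega))$ if $F$ is never visited. The next
proposition is the usual dynamic programming principle; its proof is in the
appendix.

\begin{proposition}\label{prop:freeze}
If $z=\lo(G,f)$, then $\lo(G[F],f[F,z])=z$ for every $F\subseteq S$. The same
holds with $\up$ in place of $\lo$.
\end{proposition}

\section{Concurrent Games with Muller Objectives}\label{sec:muller}

This section compares the values of two structurally equivalent games after a
change of scale in the payoffs. We keep lower and upper values apart, so the
only outside result needed is the minimax theorem for matrices.

\smallskip\noindent{\bf Scales and instances.} A \emph{scale} is a continuous,
strictly increasing, piecewise linear function $\varphi:\reals\to\reals$ with
finitely many pieces. Its left and right derivatives are $\varphi'_-$ and
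$\varphi'_+$. Let $G_1\equiv G_2$, and let $f,g$ be Muller functions.
\begin{itemize}
\item $(G_1,G_2,f,\varphi)$ is a \emph{convex instance} if $\varphi$ is a convex
scale and, for $v=\up(G_1,f)$,
\begin{equation}\label{eq:corner}
\varphi'_+(v(s))\ge\kappa(s)\,\varphi'_-(v(s))\qquad\text{for all }s\in S.
\end{equation}
It is \emph{valid} if $\lo(G_2,\varphi\circ f)\ge\varphi\circ v$.
\item $(G_1,G_2,g,\psi)$ is a \emph{concave instance} if $\psi$ is a concave
scale and, for $w=\lo(G_2,g)$,
\begin{equation}\label{eq:corner2}
\psi'_-(w(s))\ge\kappa(s)\,\psi'_+(w(s))\qquad\text{for all }s\in S.
\end{equation}
It is \emph{valid} if $\up(G_1,\psi\circ g)\le\psi\circ w$.
\end{itemize}
Conditions~\eqref{eq:corner} and~\eqref{eq:corner2} hold automatically at
absorbing states. The \emph{size} of an instance is its number of active states.

\smallskip\noindent{\bf Duality.} Let $G^*$ be $G$ with the players exchanged,
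so that $\up(G^*,-g)=-\lo(G,g)$ and $\lo(G^*,-g)=-\up(G,g)$. If
$(G_1,G_2,g,\psi)$ is a concave instance, then
$(G_2^*,G_1^*,-g,\ y\mapsto-\psi(-y))$ is a convex instance of the same size,
and one is valid exactly when the other is.

\smallskip
We will show that every instance is valid. The first lemma treats a single
round.

\begin{lemma}\label{lem:round}
In a convex instance, for every state $x$ there is $\xi\in\distr(\Gamma_1(x))$
such that for all $b\in\Gamma_2(x)$,
\[
\sum_{a,t}\xi(a)\,\delta_2(x,a,b)(t)\,\varphi(v(t))\ge\varphi(v(x)).
\]
\end{lemma}
\begin{proof}
There is $\xi$ such that
\begin{equation}\label{eq:local}
\sum_{a,t}\xi(a)\,\delta_1(x,a,b)(t)\,(v(t)-v(x))\ge0\qquad\text{for all }b.
\end{equation}
Otherwise the minimax theorem gives $\gamma>0$ and a mixed move of player~2 that
holds the expectation of $v$ at the next state of $G_1$ to at most
$v(x)-2\gamma$. From the next state $t$, player~2 can hold the expected payoff
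to $v(t)+\gamma$. This would give $v(x)\le v(x)-\gamma$.

Let $m=\min R(x)$, so that $m\delta_1\le\delta_2\le m\kappa(x)\delta_1$ at $x$,
and let $\sigma=\varphi'_+(v(x))$. We claim that for all $a,b,t$,
\begin{equation}\label{eq:term}
\delta_2(x,a,b)(t)\,\big(\varphi(v(t))-\varphi(v(x))\big)\ \ge\
m\sigma\,\delta_1(x,a,b)(t)\,\big(v(t)-v(x)\big).
\end{equation}
If $v(t)\ge v(x)$, convexity gives
$\varphi(v(t))-\varphi(v(x))\ge\sigma(v(t)-v(x))\ge0$, and we use
$\delta_2\ge m\delta_1$. If $v(t)<v(x)$, convexity and~\eqref{eq:corner} give
\[
\varphi(v(t))-\varphi(v(x))\ge\varphi'_-(v(x))\,(v(t)-v(x))
\ge\frac{\sigma}{\kappa(x)}\,(v(t)-v(x)),
\]
and we use $\delta_2\le m\kappa(x)\delta_1$. Now multiply~\eqref{eq:term} by
$\xi(a)$, sum over $a$ and $t$, and apply~\eqref{eq:local}.
\qed
\end{proof}

The second lemma obtains validity from smaller instances, up to a loss on the
plays that visit every active state infinitely often.

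\begin{lemma}\label{lem:cycle}
Let $n\ge1$, and suppose that all instances of size less than $n$ are valid.
Consider an instance of size $n$ with set $U$ of active states, and let
$x\in U$.
\begin{enumerate}
\item If the instance is convex, then
$\lo(G_2,\varphi\circ f)(x)\ge\min\{\varphi(v(x)),\varphi(f(U))\}$.
\item If the instance is concave, then
$\up(G_1,\psi\circ g)(x)\le\max\{\psi(w(x)),\psi(g(U))\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality it suffices to prove part~1. Fix $\gamma>0$. Let
$u_0=x,u_1,u_2,\ldots$ list $U$ cyclically, with period $n$. Player~1 plays
$G_2$ from $x$ in phases. Phase $j\ge1$ starts at $u_{j-1}$ and ends at the first
later visit to $u_j$, if there is one. Its \emph{reward} is $\varphi(v(u_j))$ if
it ends, and $\varphi(f(\Inf(\omega)))$ otherwise. We claim that player~1 has a
strategy for phase $j$ whose expected reward, against every opponent, is at
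least
\[
\varphi(v(u_{j-1}))-\gamma2^{-j}.
\]

Suppose $n=1$. The state $t$ reached after one round is either $x$ or absorbing,
and in the second case $f(\{t\})=v(t)$. In both cases the reward is
$\varphi(v(t))$, so the claim follows from Lemma~\ref{lem:round}.

Suppose $n\ge2$, and put $F=\{u_j\}$. Proposition~\ref{prop:freeze} gives
$\up(G_1[F],f[F,v])=v$, and freezing increases no distortion. So
$(G_1[F],G_2[F],f[F,v],\varphi)$ is a convex instance of size $n-1$, and it is
valid. Since $u_{j-1}\ne u_j$, phase $j$ is exactly the game $G_2[F]$ with
objective $\varphi\circ(f[F,v])$, started at $u_{j-1}$. This proves the claim.

Let player~1 use these strategies one after another, and fix any strategy of
player~2. Put $Y_0=\varphi(v(x))$. For $j\ge1$, put $Y_j=\varphi(v(u_j))$ if the
first $j$ phases end, and $Y_j=\varphi(f(\Inf(\omega)))$ otherwise. If phase $j$
never starts, then $Y_j=Y_{j-1}$. If it starts, then
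$Y_{j-1}=\varphi(v(u_{j-1}))$ and $Y_j$ is its reward. Conditioning on the
history at its start, we get $\Exp(Y_j)\ge\Exp(Y_{j-1})-\gamma2^{-j}$. Hence
$\Exp(Y_j)\ge\varphi(v(x))-\gamma$ for all $j$.

Let $E$ be the event that all phases end. The bounded sequence
$Y_n,Y_{2n},Y_{3n},\ldots$ converges to the variable $Y$ that equals
$\varphi(v(x))$ on $E$ and $\varphi(f(\Inf(\omega)))$ outside $E$. So
$\Exp(Y)\ge\varphi(v(x))-\gamma$. On $E$, every active state recurs and almost
surely no absorbing state is visited, so $\Inf(\omega)=U$. Therefore
\begin{align*}
\Exp(\varphi\circ f)&=\Exp(Y)+\Pr(E)\,\big(\varphi(f(U))-\varphi(v(x))\big)\\
&\ge\min\{\varphi(v(x)),\varphi(f(U))\}-\gamma .
\end{align*}
As $\gamma$ was arbitrary, part~1 follows.
\qed
\end{proof}

To remove the loss, we turn a supposed counterexample into an instance for
player~2 in which the loss does not arise.

\begin{theorem}[Comparison]\label{thm:comp}
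Every convex or concave instance is valid.
\end{theorem}
\begin{proof}
We use induction on the size $n$. Assume that all smaller instances of both
kinds are valid. By duality it suffices to treat a convex instance
$(G_1,G_2,f,\varphi)$ of size $n$. Let $U$ be its set of active states, and put
\[
v=\up(G_1,f),\qquad z=\lo(G_2,\varphi\circ f),\qquad
D=\max_{s\in S}\big(\varphi(v(s))-z(s)\big).
\]
Suppose that $D>0$. Let $T$ be the set of states attaining the maximum, and fix
$x\in T$. At an absorbing state the difference is $0$, so $T\subseteq U$. In
particular, the case $n=0$ is settled.

\emph{A concave instance.} Define
\[
F=S\setminus T,\qquad H_i=G_i[F],\qquad g=(\varphi\circ f)[F,z]+D,\qquad
\psi=\varphi^{-1}.
\]
The active states of $H_1$ and $H_2$ are those of $T$, and $\psi$ is a concave
scale. By Proposition~\ref{prop:freeze}, the function $w=\lo(H_2,g)$ equals
$z+D$. For $s\in T$ we thus have $w(s)=\varphi(v(s))$, and so
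\[
\frac{\psi'_-(w(s))}{\psi'_+(w(s))}
=\frac{\varphi'_+(v(s))}{\varphi'_-(v(s))}\ge\kappa(s).
\]
Hence $(H_1,H_2,g,\psi)$ is a concave instance of size $|T|$, and
$\psi(w(x))=v(x)$.

\emph{A strict inequality.} For $t\in F$ we have
$g(\{t\})=z(t)+D>\varphi(v(t))$, because $t\notin T$. For every other nonempty
set $X$ we have $g(X)=\varphi(f(X))+D>\varphi(f(X))$. There are finitely many
sets, so $\psi\circ g\ge f[F,v]+\theta$ for some $\theta>0$. By
Proposition~\ref{prop:freeze},
\begin{equation}\label{eq:strict}
\up(H_1,\psi\circ g)(x)\ge\up(H_1,f[F,v])(x)+\theta=v(x)+\theta .
\end{equation}

\emph{Case $T\ne U$.} The concave instance has size less than $n$, so it is
valid. Thus $\up(H_1,\psi\circ g)(x)\le\psi(w(x))=v(x)$, which
contradicts~\eqref{eq:strict}.

\emph{Case $T=U$.} Apply part~1 of Lemma~\ref{lem:cycle} to the original
instance. Since $z(x)<\varphi(v(x))$, it yields $z(x)\ge\varphi(f(U))$. Hence
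$g(U)=\varphi(f(U))+D\le w(x)$. Part~2 of the lemma, applied to the concave
instance, now gives
\[
\up(H_1,\psi\circ g)(x)\le\max\{\psi(w(x)),\psi(g(U))\}=\psi(w(x))=v(x).
\]
This again contradicts~\eqref{eq:strict}. So $D\le0$, and the instance is valid.
\qed
\end{proof}

\noindent{\bf Remark on determinacy.} With $G_1=G_2$ and $\varphi$ the identity,
Theorem~\ref{thm:comp} recovers the known equality of lower and upper values for
Muller functions.

\section{Robustness for Parity and $\omega$-Regular Objectives}\label{sec:main}

We first bound the values, then construct robust strategies, and finally show
that the bounds are exact.

For $K>0$ and $y\in[0,1]$, let
\[
B_K(y)=\frac{Ky}{Ky+1-y}.
\]
The map $B_K$ multiplies the odds of $y$ by $K$. So $B_K\circ B_L=B_{KL}$, and
$B_K(y)$ is nondecreasing in $K$. For $K\ge1$, the concave function $B_K(y)-y$
has derivative $0$ at $y=1/(1+\sqrt K)$. As $B_{1/K}$ is the inverse of $B_K$,
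this gives
\begin{equation}\label{eq:gap}
\max_y\big(B_K(y)-y\big)=\max_y\big(y-B_{1/K}(y)\big)
=\frac{\sqrt K-1}{\sqrt K+1}=\tanh\frac{\ln K}{4}.
\end{equation}

\subsection{Bounds on the value}

Let $G_1\equiv G_2$, and let $\Phi$ be $\omega$-regular. Let $c_1<\dots<c_k$ be
the levels of $(G_1,\Phi)$. Put $c_0=0$, $c_{k+1}=1$ and $\Delta_j=c_{j+1}-c_j$
for $0\le j\le k$. For $1\le j\le k$, let $\kappa_j$ be the largest distortion
of a state at which $c_j$ occurs. Finally, put $K_0=1$,
$K_j=\kappa_1\cdots\kappa_j$ and $K=K_k$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $s\in S$, let $v=\Val(G_1,\Phi)(s)$ and $v'=\Val(G_2,\Phi)(s)$, and let $i$
be the index with $v=c_i$.
\begin{enumerate}
\item We have
\[
\frac{\sum_{j=0}^{i-1}K_j\Delta_j}{\sum_{j=0}^{k}K_j\Delta_j}\ \le\ v'\ \le\
\frac{\sum_{j=0}^{i-1}K_j^{-1}\Delta_j}{\sum_{j=0}^{k}K_j^{-1}\Delta_j}.
\]
\item We have $B_{1/K}(v)\le v'\le B_K(v)$.
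\item With $\eta$ the least positive transition probability of $G_1$, we have
\[
|v-v'|\le\frac{(1+d_R)^k-1}{(1+d_R)^k+1}\le\frac{k\,d_R}{2}
\qquad\text{and}\qquad
|v-v'|\le\frac{\max\{k,2\}}{2\eta}\,d_A .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Reduction to parity objectives.} Take a deterministic parity automaton for
$\Phi$ with state set $Q$, transition function $\alpha$ and priorities $p$, all
of whose states are reachable. Form its product with each of $G_1$ and $G_2$.
The state $(s,q)\in S\times Q$ has priority $p(q)$ and the moves of $s$, and it
goes to $(t,\alpha(q,s))$ when $s$ goes to $t$.

Suppose the automaton reaches $q$ on the word $u$. Histories from $(s,q)$
correspond to histories from $s$, and a product play satisfies the parity
condition exactly when its projection lies in $u^{-1}\Phi$. So the value of
$(s,q)$ is the value of $s$ for $u^{-1}\Phi$. The distortion at $(s,q)$ is
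$\kappa(s)$. The products therefore have the same numbers $c_j$ and $\kappa_j$,
and we may assume that $\Phi$ is a parity objective, given by a
$\{0,1\}$-valued Muller function $f$.

\emph{Part 1.} Let $Z=\sum_{j=0}^kK_j\Delta_j$ and $\kappa^*=\max_t\kappa(t)$.
Let $\varphi$ be the scale with $\varphi(0)=0$ whose slope is $K_j/Z$ on
$[c_j,c_{j+1}]$, is $1/(\kappa^*Z)$ below $0$, and is $\kappa^*K/Z$ above $1$.
The slope is multiplied by $\kappa_j$ at the level $c_j$, and by $\kappa^*$ at
$0$ and at $1$. Hence $(G_1,G_2,f,\varphi)$ is a convex instance. Since
$\varphi(0)=0$ and $\varphi(1)=1$, we have $\varphi\circ f=f$.
Theorem~\ref{thm:comp} gives $v'\ge\varphi(c_i)$, which is the lower bound.

For the upper bound, let $\psi$ be the scale fixing $0$ and $1$ whose slopes are
proportional to the reciprocals of those of $\varphi$, on the same intervals.
Then $(G_2,G_1,f,\psi)$ is a concave instance, and so $v'\le\psi(c_i)$.

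\emph{Part 2.} The lower bound in part~1 has the form $P/(P+P')$, where
$P=\sum_{j<i}K_j\Delta_j\ge v$ and $P'=\sum_{j\ge i}K_j\Delta_j\le K(1-v)$. So
it is at least $B_{1/K}(v)$. The upper bound has the same form with $P\le v$ and
$P'\ge(1-v)/K$, so it is at most $B_K(v)$.

\emph{Part 3.} By part~2 and~\eqref{eq:gap}, $|v-v'|\le\tanh(\frac14\ln K)$.
By~\eqref{eq:kappa}, $K\le(1+d_R)^{2k}$. Thus
\[
|v-v'|\le\tanh\Big(\frac k2\ln(1+d_R)\Big)
=\frac{(1+d_R)^k-1}{(1+d_R)^k+1}\le\frac{k\,d_R}{2}.
\]
For the last bound, put $y=d_A/\eta$ and $\lambda=\max\{k,2\}/2\ge1$. If $y\ge1$
there is nothing to prove. Otherwise~\eqref{eq:kappa} gives
$\ln K\le2k\artanh y$. Since $\tanh$ is concave on $[0,\infty)$, we get
$|v-v'|\le\tanh(\lambda\artanh y)\le\lambda y$.
\qed
\end{proof}

A level that occurs only at unperturbed states has $\kappa_j=1$ and need not be
counted in part~3. For $v\in\{0,1\}$, part~2 gives $v'=v$. This is the result
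of~\cite{dAH00} that the states of value $1$ depend only on the supports.

\begin{corollary}\label{cor:size}
Let $G_1\equiv G_2$ have $|S|\ge2$ states. For every prefix-independent
$\omega$-regular objective $\Phi$, and in particular for every parity objective,
and for all $s\in S$,
\[
|\Val(G_1,\Phi)(s)-\Val(G_2,\Phi)(s)|\le
\frac{(1+d_R)^{|S|-2}-1}{(1+d_R)^{|S|-2}+1}.
\]
\end{corollary}
\begin{proof}
If $k\ge1$, then the values $0$ and $1$ both occur, by Theorem~\ref{thm:tail}.
So $k\le|S|-2$ in all cases, and Theorem~\ref{thm:main} applies.
\qed
\end{proof}

This bound is at most $(|S|-2)d_R/2$, while~\eqref{eq:old} is at least
$2|S|d_R$.

\smallskip\noindent{\bf Remark on discounted and limit-average objectives.}
Consider rewards $\rho(s,a,b)\in[0,1]$ and the normalized discounted sum with
discount factor $\lambda$. This is a reachability game with two extra absorbing
states. In each round the play follows $\delta$ with probability $\lambda$, is
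won with probability $(1-\lambda)\rho(s,a,b)$, and is lost otherwise. The
construction preserves $d_R$ and has at most $|S|$ levels. So discounted values
change by at most $\tanh(\frac{|S|}{2}\ln(1+d_R))\le|S|d_R/2$. The same bound
holds for limit-average values, which are the limits of the discounted values as
$\lambda\to1$~\cite{MN81}. This sharpens the estimate of~\cite{Sol03}.

\subsection{Robust strategies in concurrent games}

Let $G$ have transition function $\delta$, and let $0<\ell\le1\le r$. An
\emph{$(\ell,r)$-perturbation} of $G$ assigns to each history $h$ with last
state $s$, and each pair of moves $a,b$ at $s$, a distribution $\delta'(h,a,b)$
of the next state such that, entrywise,
\[
\ell\,\delta(s,a,b)\le\delta'(h,a,b)\le r\,\delta(s,a,b).
\]
It is \emph{stationary} if it depends on $h$ only through $s$. A stationary
perturbation is a game structure equivalent to $G$.

\begin{theorem}\label{thm:strat}
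Let $\Phi$ be $\omega$-regular, let $v=\Val(G,\Phi)$, let $k$ be the number of
levels of $(G,\Phi)$, and put $M=(r/\ell)^k$.
\begin{enumerate}
\item For every $\gamma>0$, player~1 has a strategy that wins from each state
$s$ with probability at least $B_{1/M}(v(s))-\gamma$, against every opponent and
under every $(\ell,r)$-perturbation. This strategy is
$\big(\frac{M-1}{M+1}+\gamma\big)$-optimal in every stationary
$(\ell,r)$-perturbation.
\item If $\Phi$ is prefix-independent, then every memoryless optimal strategy of
$G$ has both properties with $\gamma=0$.
\item Let $\eta$ be the least positive transition probability of $G$, let
$0<\vare\le1$, and let $0\le\beta<\eta\vare/\max\{k,1\}$. Then a single strategy
is $\vare$-optimal in all $G'\equiv G$ at absolute distance at most $\beta$ from
$G$. If $\Phi$ is prefix-independent, every memoryless optimal strategy of $G$
is such a strategy.
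\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} The distributions $e$ with
$\ell\delta(s,a,b)\le e\le r\delta(s,a,b)$ form a nonempty polytope. Let
$V(s,a,b)$ be its finite set of vertices. We define two structures
$\widehat G_1,\widehat G_2$ on $S$ in which player~1 has the same moves as in
$G$. A move of player~2 at $s$ is a pair $(b,(e_a)_{a\in\Gamma_1(s)})$ with
$b\in\Gamma_2(s)$ and $e_a\in V(s,a,b)$. If player~1 plays $a$, the next state
has distribution $\delta(s,a,b)$ in $\widehat G_1$ and $e_a$ in $\widehat G_2$.

The structure $\widehat G_1$ is $G$ with duplicated moves, so it has the same
values and levels. Moreover $\widehat G_1\equiv\widehat G_2$, and all
distortions are at most $r/\ell$. Theorem~\ref{thm:main} gives
$\Val(\widehat G_2,\Phi)\ge B_{1/M}\circ v$. Let $\pi_1$ be $\gamma$-optimal in
$\widehat G_2$. It reads only states, so it is also a strategy in $G$.

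Take a perturbation $\delta'$ and a strategy $\pi_2$ in $G$. Write
$\delta'(h,a,b)=\sum_e\mu_{h,a,b}(e)\,e$ as a convex combination of vertices. In
$\widehat G_2$, after history $h$, let player~2 choose $(b,(e_a)_a)$ with
probability $\pi_2(h)(b)\prod_a\mu_{h,a,b}(e_a)$. Against $\pi_1$, the next state
then has the same distribution as under $\pi_2$ and $\delta'$, after every
history. So the two laws on plays agree, which proves the first assertion.

By Theorem~\ref{thm:main}, the value of $s$ in a stationary perturbation is at
most $B_M(v(s))=B_{M^2}(B_{1/M}(v(s)))$. By~\eqref{eq:gap}, this exceeds
$B_{1/M}(v(s))$ by at most $\frac{M-1}{M+1}$. So the first assertion implies the
second.

\emph{Part 2.} Let $\pi_1$ be memoryless and optimal. Fixing it gives an MDP for
player~2 with transitions $\sum_a\pi_1(s)(a)\delta(s,a,b)$. This MDP has value
function $v$, and hence $k$ levels. Averaging an $(\ell,r)$-perturbation of $G$
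over $\pi_1$ gives an $(\ell,r)$-perturbation of the MDP. Player~1 has only one
strategy in the MDP, so the first assertion of part~1 holds for $\pi_1$ with
every $\gamma>0$, and thus with $\gamma=0$. The second follows as before.

\emph{Part 3.} Put $y=\beta/\eta<1$, $\ell=1-y$ and $r=1+y$. Each $G'$ in
question is a stationary $(\ell,r)$-perturbation, and
\[
\frac{M-1}{M+1}=\tanh(k\artanh y)\le ky<\vare .
\]
Apply part~1 with $\gamma=\vare-ky$, or apply part~2.
\qed
\end{proof}

\subsection{Exactness of the bounds}

The first two examples are birth--death chains on $\{0,\dots,k+1\}$. The states
$0$ and $k+1$ are absorbing. Every other state $i$ moves up with probability
$p_i>0$, moves down with probability $q_i>0$, and otherwise stays. State $k+1$
has priority $0$ and all others have priority $1$. The value function $z$ is
determined by $z(0)=0$, $z(k+1)=1$ and
\begin{equation}\label{eq:bd}
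z(i+1)-z(i)=\frac{q_i}{p_i}\,\big(z(i)-z(i-1)\big)\qquad(1\le i\le k).
\end{equation}

\begin{example}[Exact for every $k$ and every ratio distance]\label{ex:exact}
Let $k\ge1$, and prescribe any $0<c_1<\dots<c_k<1$ and any
$\kappa_1,\dots,\kappa_k\ge1$. In $G_1$ take $p_i=\lambda\Delta_{i-1}$ and
$q_i=\lambda\Delta_i$, with $\lambda>0$ small. By~\eqref{eq:bd}, state $i$ has
value $c_i$. To obtain $G_2$, divide $p_i$ by $\sqrt{\kappa_i}$ and multiply
$q_i$ by $\sqrt{\kappa_i}$. For small $\lambda$, the ratio of the self-loop
probabilities lies in $[\kappa_i^{-1/2},\kappa_i^{1/2}]$, so the distortion at
$i$ is $\kappa_i$. By~\eqref{eq:bd}, the increments of the value function of
$G_2$ are proportional to $K_j\Delta_j$. Thus the lower bound of
Theorem~\ref{thm:main}(1) holds with equality at every state. The opposite tilt
attains the upper bound.

Now take every $\kappa_i=(1+d)^2$, so that $d_R=d$ and $K=(1+d)^{2k}$. Let all of
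$c_1,\dots,c_k$ tend to some $c\in(0,1)$. Then $\Delta_0\to c$,
$\Delta_k\to1-c$, and the other increments vanish. So the value of state $1$ in
$G_2$ tends to $B_{1/K}(c)$. For $c=\sqrt K/(1+\sqrt K)$, the change in value
tends to $\frac{(1+d)^k-1}{(1+d)^k+1}$. The chain has $k+2$ states. Hence
Theorem~\ref{thm:main}(2), the first bound of Theorem~\ref{thm:main}(3) and
Corollary~\ref{cor:size} cannot be improved for any $k$, $|S|$ or $d$.

Finally, give player~1 two moves at each state. Let them be identical in $G_1$
and tilted in opposite directions in $G_2$. Always choosing the move that is
tilted downwards is optimal in $G_1$. As all $c_i$ tend to $\frac12$, its loss
in $G_2$ tends to $B_K(\frac12)-B_{1/K}(\frac12)=\frac{K-1}{K+1}$. So
Theorem~\ref{thm:strat}(2), with $r=1/\ell=1+d$, is exact already for MDPs.
\qed
\end{example}

\begin{example}[The constant for the absolute distance]\label{ex:abs}
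Fix $0<\eta\le\frac14$. Let $k$ be large and odd, and put
$m=\lceil2\log_2k\rceil$. In $G_1$, let $(p_i,q_i)$ be $(2\eta,\eta)$ for
$i\le m$, be $(\eta,2\eta)$ for $i>k-m$, and be $(\eta,\eta)$ at the $k-2m$
middle states. The least positive transition probability is $\eta$. In $G_2$,
give the middle states $(\eta-\vare,\eta+\vare)$, so that $d_A=\vare$. The
appendix shows that the value $v_\vare$ of the central state satisfies
\[
\lim_{\vare\to0}\frac{|v_\vare-v_0|}{\vare}\ \ge\ \frac{(k-2m)(1-2/k)}{2\eta}
=(1-o(1))\,\frac{k}{2\eta}.
\]
So the constant $k/(2\eta)$ in Theorem~\ref{thm:main}(3) is asymptotically exact
as $k\to\infty$, for each such $\eta$.
\qed
\end{example}

\begin{example}[The hypotheses are needed]
Structural equivalence is needed by~\cite{Cha12}. For the other hypotheses,
consider first the two-state chain that records tosses of a fair coin, and bias
the coin slightly towards tails.

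The objective ``the lower frequency of heads is at least $\frac12$'' is Borel and
prefix-independent, and its value falls from $1$ to $0$. So $\omega$-regularity
cannot be dropped. The objective ``heads has the majority in the first $2N+1$
tosses'' is $\omega$-regular, and its value falls by almost $\frac12$ for large
$N$. So Corollary~\ref{cor:size} needs prefix independence.

Finally, the symmetric random walk on $\mathbb N$ reaches $0$ almost surely from
every state, and any constant upward drift destroys this. So $S$ must be finite,
although its size does not appear in Theorem~\ref{thm:main}.
\qed
\end{example}

\section{Conclusion}

We determined the exact worst-case change in the value of a concurrent parity
game under multiplicative perturbations. It is governed by the number of
distinct values, and the same formula holds for all $\omega$-regular objectives
once residuals are counted. A single strategy secures the bound, up to any
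positive error, against all perturbations of a given size. Our results on
strategies concern $\omega$-regular objectives only. Neyman~\cite{Ney26} raises
a related robustness question for the uniform value, which we have not treated.

\appendix
\section*{Appendix}

\section{Proof deferred from Section~\ref{sec:def}}

\begin{proof}[of Proposition~\ref{prop:freeze}]
Let $z=\lo(G,f)$. Let $Y$ be the payoff in $G$ that equals $z(t)$ if the first
state of $F$ visited is $t$, and $f(\Inf(\omega))$ if $F$ is never visited. We
must show that $\lo(G,Y)=z$. Fix a state $s$ and $\gamma>0$. Both directions use
the fact that $\Inf(\omega)$ ignores finite prefixes.

Given $\pi_1$, let $\pi_1'$ follow $\pi_1$ until the play first enters $F$, say
at $t$, and then start a strategy that secures $z(t)-\gamma$ from $t$. Then
$\Exp_s^{\pi_1',\pi_2}(f)\ge\Exp_s^{\pi_1,\pi_2}(Y)-\gamma$ for every $\pi_2$.
Hence $z(s)\ge\lo(G,Y)(s)-\gamma$.

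Conversely, take any $\pi_1$ and $\pi_2$. After a history that first enters $F$
at its last state $t$, the continuation of $\pi_1$ is a strategy from $t$.
Player~2 has a reply to it with expected payoff at most $z(t)+\gamma$. Let
$\pi_2'$ follow $\pi_2$ until $F$ is entered and then use this reply. Then
$\Exp_s^{\pi_1,\pi_2'}(f)\le\Exp_s^{\pi_1,\pi_2}(Y)+\gamma$. Taking the infimum
over $\pi_2$ and the supremum over $\pi_1$ gives $z(s)\le\lo(G,Y)(s)+\gamma$.

The statement for upper values follows by exchanging the players and negating
$f$.
\qed
\end{proof}

\section{Computation deferred from Section~\ref{sec:main}}

We complete Example~\ref{ex:abs}. Put $N=k-2m$ and
$\rho=(\eta+\vare)/(\eta-\vare)$. By~\eqref{eq:bd}, the increment $z(j+1)-z(j)$
in $G_2$, for $0\le j\le k$, is proportional to $w_j\rho^{e_j}$. Here
$w_j=2^{-\min\{j,m,k-j\}}$, and $e_j\in[0,N]$ is the number of middle states
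$i\le j$. For the central state $s=(k+1)/2$ we get
\[
\frac{v_\vare}{1-v_\vare}
=\frac{\sum_{j<s}w_j\rho^{e_j}}{\sum_{j\ge s}w_j\rho^{e_j}} .
\]
At $\rho=1$ both sums equal the same number $W\ge1$, by symmetry, so
$v_0=\frac12$.

In the numerator $e_j=0$, except at indices of total weight at most
$k2^{-m}\le1/k$. In the denominator $e_j=N$, again except at indices of total
weight at most $1/k$. So the derivative of $\ln\frac{v_\vare}{1-v_\vare}$ with
respect to $\ln\rho$, at $\rho=1$, is
\[
\frac1W\Big(\sum_{j<s}w_je_j-\sum_{j\ge s}w_je_j\Big)\le-N\Big(1-\frac2k\Big).
\]
At $\vare=0$, the derivative of $\ln\rho$ with respect to $\vare$ is $2/\eta$,
and the derivative of the value with respect to its log-odds is
$v_0(1-v_0)=\frac14$. Multiplying the three derivatives gives the stated bound.

\end{document}
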